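\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\nx}{\nabla_x}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\nnm}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newcommand{\pk}{\mathbf{P}}
\newcommand{\ik}{\mathbf{I}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{A Short Proof of Global Stability for the Quantum Boltzmann Equation\\ near Maxwellian and Vacuum}
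\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouyang and Wu constructed global solutions of the hard-sphere quantum Boltzmann equation near a quantum Maxwellian, on the torus and in the whole space, and near the vacuum. We give a short proof of these results for both statistics. The cubic collision terms are bounded in $L^2_v$ by the Cauchy--Schwarz inequality, and the macroscopic part is controlled by a Fourier transform in time and space. The solution is then a fixed point on the whole time axis. The only result quoted from kinetic theory is the coercivity of the classical linearized operator.

\smallskip
\textbf{Keywords: fermions; bosons; Carleman representation; hypocoercivity}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Problem Setup}

Let $\Omega$ be $\T^3=(\R/2\pi\mathbb{Z})^3$ or $\R^3$. The density $F(t,x,v)$ of a quantum gas of hard spheres, with $t\ge0$, $x\in\Omega$ and $v\in\R^3$, obeys
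\begin{equation}\label{qb}
DF=Q[F],\qquad F(0)=F_0,\qquad D:=\p_t+v\cdot\nx,
\end{equation}
where
\begin{equation}\label{Q}
Q[F](v)=\int\Big[F(u')F(v')\big(1+\theta F(u)\big)\big(1+\theta F(v)\big)-F(u)F(v)\big(1+\theta F(u')\big)\big(1+\theta F(v')\big)\Big]\ud\sigma .
\end{equation}
The integral runs over $(\omega,u)\in\mathbb{S}^2\times\R^3$, with
\[
\ud\sigma=|\omega\cdot(v-u)|\ud\omega\ud u,\qquad u'=u+\omega\big(\omega\cdot(v-u)\big),\qquad v'=v-\omega\big(\omega\cdot(v-u)\big).
\]
The quartic terms in \eqref{Q} cancel, leaving two quadratic and four cubic terms. The physical values of $F$ form the interval
\[
\II=[0,\infty)\quad\text{for bosons }(\theta=1),\qquad \II=[0,1]\quad\text{for fermions }(\theta=-1).
\]
Fix $\varrho>1$. Near the quantum Maxwellian $\mu$ we write
\begin{equation}\label{mu}
F=\mu+mf,\qquad \mu(v)=\frac1{\varrho\ue^{|v|^2}-\theta},\qquad m=\sqrt{\mu(1+\theta\mu)},
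\end{equation}
and we let $\pk$ be the orthogonal projection of $L^2_v$ onto the span of $m$, $v_im$ and $|v|^2m$.

\subsection{Background and Previous Results}

Equation \eqref{qb} goes back to Nordheim and to Uehling--Uhlenbeck \cite{UU}. An early existence theorem for fermions in the non-homogeneous setting is due to Dolbeault \cite{Dol}.

The theorems reproved here are those of Ouyang--Wu \cite{OW}. Near $\mu$ they adapt the energy method of Guo \cite{Guo02,Guo04} and estimate the cubic terms through $L^\infty_v$ norms. They first solve the equation locally in time. They then continue the solution by a compactness argument on $\T^3$ and by the macroscopic equations on $\R^3$. Near the vacuum they follow Illner--Shinbrot \cite{IS} and obtain positivity from two monotone iterations, one for each statistics.

The closest other work is Jiang--Xiong--Zhou \cite{JXZ}. It treats fermions on $\R^3$ in $H^N_xL^2_v$, $N\ge4$, by the macro-micro energy method, and its Lemma 2.1 is an $L^2_v$ estimate of the cubic terms. Earlier, Germain--Ionescu--Tran \cite[Proposition 2.4]{GIT} had bounded the same trilinear integrals in polynomially weighted $L^2$ spaces, for the kinetic wave equation, by $TT^*$ arguments. For other collision kernels we refer to Li \cite{Li} and Zhou \cite{Zhou}, and for the kinetic wave equation near the vacuum to Ampatzoglou \cite{Amp}.

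\subsection{Main Results}

\subsubsection{Near the Maxwellian}

With $\br v=(1+|v|^2)^{1/2}$ and $\p^\gamma_\beta=\p_x^\gamma\p_v^\beta$, put
\[
|f|_s=\nm{\br v^sf}_{L^2_v},\qquad \nm f_{n,s}^2=\sum_{|\gamma|+|\beta|\le n}\int_\Omega|\p^\gamma_\beta f|_s^2\ud x,
\]
and call the corresponding spaces $L^2_s$ and $H^n_s$. The collision frequency $\nu$ of \cite{OW} is comparable to $\br v$, so the $\nu$-norms used there correspond to $s=\frac12$.

Fix $N\ge3$; in \cite{OW} one has $N\ge8$. A \emph{solution} is a function $f\in L^\infty_{\rm loc}([0,\infty);H^N_0)\cap L^2_{\rm loc}([0,\infty);H^N_{1/2})$ for which $F=\mu+mf$ satisfies \eqref{qb} in the sense of distributions. For $\Omega=\T^3$, let
\[
\ee[f(t)]=\nm{f(t)}_{N,0}^2+\int_0^t\nm{f(s)}_{N,1/2}^2\ud s,\qquad \ee[f_0]=\nm{f_0}_{N,0}^2 .
\]

\begin{theorem}[Periodic Case]\label{thm:T}
There are $\varepsilon_0,C,\kappa>0$ with the following property. If $\ee[f_0]\le\varepsilon_0$ and $\int_{\T^3}\pk f_0\ud x=0$ (the conservation laws), then there is a unique solution with $f(0)=f_0$. It is continuous in $H^N_0$, and for all $t\ge0$
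\[
\ee[f(t)]\le C\,\ee[f_0],\qquad \nm{f(t)}_{N,0}\le C\ue^{-\kappa t}\nm{f_0}_{N,0}.
\]
If $F_0$ takes values in $\II$, then so does $F$.
\end{theorem}

For $\Omega=\R^3$ we allow $J$ time derivatives, $0\le J\le N$; the choice in \cite{OW} is $J=N$. Let
\[
\ee[f(t)]=\sum_{j\le J}\nm{\p_t^jf(t)}_{N-j,0}^2+\int_0^t\bigg(\nm{(\ik-\pk)f}_{N,1/2}^2+\sum_{\substack{j+|\gamma|+|\beta|\le N\\ j\le J,\ (j,\gamma)\ne0}}\nm{\p_t^j\p^\gamma_\beta f}_{0,1/2}^2\bigg)\ud s .
\]
Let $\ee[f_0]$ be its value at $t=0$, the time derivatives being computed from the equation as in \eqref{data}.

\begin{theorem}[Whole Space Case]\label{thm:R}
There are $\varepsilon_0,C>0$ such that, if $\ee[f_0]\le\varepsilon_0$, there is a unique solution with $f(0)=f_0$. It is continuous in $H^N_0$ and satisfies $\ee[f(t)]\le C\,\ee[f_0]$ for all $t\ge0$. If $F_0$ takes values in $\II$, then so does $F$.
\end{theorem}

No conservation law is needed in Theorem \ref{thm:R}. For fermions and $N\ge4$, the bound $F_0\le1$ holds automatically in both theorems, by $\mu<\frac12$ and Sobolev embedding.

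\subsubsection{Near the Vacuum}

Let $\Omega=\R^3$ and $\alpha>0$. Write $F^\#(t,x,v)=F(t,x+tv,v)$, and let $S_R$ be the set of continuous $F$ with
\[
\nnm F:=\sup_{t,x,v}\ue^{\alpha(|x|^2+|v|^2)}|F^\#(t,x,v)|\le R .
\]
A \emph{mild solution} is one satisfying $F^\#(t)=F_0+\int_0^tQ[F]^\#\ud s$.

\begin{theorem}[Whole Space Case]\label{thm:V}
Let $R_0=\min\{1,\alpha^2/(64\pi^3)\}$. If $F_0$ is continuous and $|F_0|\le\frac12R_0\ue^{-\alpha(|x|^2+|v|^2)}$, then \eqref{qb} has a unique mild solution in $S_{R_0}$. If $F_0$ takes values in $\II$, then so does $F$.
\end{theorem}

\begin{remark}
These are Theorems 1.3, 1.4 and 1.7 of \cite{OW} in the form in which that paper proves them. Its introduction words three points differently.
\begin{itemize}
\item It passes from $\ee[f_0]\le M_0/2$ to $\ee[f(t)]\le M_0$. The proof in \cite[Section 3.3.2]{OW} takes $\ee[f_0]\le M_0/(4C_M)$ with an unspecified $C_M$, which corresponds to our constant $C$. One should not expect $C=2$: free transport makes velocity derivatives grow, and collisions are weak for large $\varrho$.
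\item On $\R^3$ it includes $\pk f$ in the dissipation. The proof in \cite[Section 3.4]{OW} leaves this term out, as we do; see also \cite[Remark 1.5]{OW}.
\item Near the vacuum it puts the weight on $F$, whereas the estimates in \cite[Section 4]{OW} put it on $F^\#$. The former is impossible for a nonzero solution $F\ge0$. Indeed, $\iint|v|^2F$ and $\iint|x-tv|^2F$ would be conserved, so $\iint|x|^2F$ would be unbounded.
\end{itemize}
\end{remark}

\subsubsection{Notations}

The inner product of $L^2_v$ is $(\cdot,\cdot)$. The constants in $\ls$ and $\simeq$ may depend on $N$, $\varrho$ and the kernels under discussion, but never on time or on the functions being estimated. We write $\hat f(k)$ for the Fourier transform in $x$. On $\T^3$, integrals in $k$ are sums over $\mathbb{Z}^3$.

\subsection{Difficulties and Ideas}

The first difficulty is that the cubic terms contain products such as $f(u)g(v')$, which the pre-post collisional change of variables does not separate. The four velocities of a collision are the corners of a rectangle. If the Cauchy--Schwarz inequality is weighted by the lengths of its sides, the singularity of Carleman's representation \cite{Car} cancels (Lemma \ref{lem:two}). Estimates of this kind are in \cite{GIT,JXZ}; here we give a direct proof. The linearized operator, the nonlinearity and all their derivatives are then covered by a single lemma.

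The second difficulty is that collisions do not damp $\pk f$. We observe that the symbol $\tau+k\cdot v$ of $D$ is injective on the five-dimensional range of $\pk$, so $D$ is elliptic there. Plancherel's theorem in $(t,x)$ then gives the missing bound, on $\T^3$ and $\R^3$ alike. The resulting linear estimate is known in substance for the classical equation; see Kawashima \cite{Kaw}, Guo \cite{Guo04} and, for a recent use in a similar form, Chen--Shen--Zhang \cite{CSZ}. The use of the space-time Fourier transform is borrowed from velocity averaging \cite{GLPS}, and the argument is related to the space-time Poincar\'e inequalities of \cite{AAMN}. It replaces the macroscopic equations and the compactness argument. Since the estimate is global in time, no local theory is needed either.

The third difficulty is positivity. We prove it after the solution has been constructed, by showing that the distance from $F$ to $\II$ stays zero. This is the usual argument for invariant sets \cite{Bre}, and the truncation it involves was used for fermions in \cite{Dol}. It needs only the inequality that gives uniqueness, and it treats both statistics together.

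Three further ingredients are standard. The induction on velocity derivatives is that of \cite{Guo02}, the exponential decay is Datko's argument \cite{Dat}, and existence near the vacuum is the argument of \cite{IS}.

\subsection{Organization of the Paper}

Section \ref{sec:Q} contains the estimates for collision integrals. Theorems \ref{thm:T} and \ref{thm:R} are proved in Section \ref{sec:M}, and Theorem \ref{thm:V} in Section \ref{sec:V}.

\section{Properties of the Collision Operator}\label{sec:Q}

\subsection{Symmetries and Conservation Laws}

Put $y=v'-v$ and $z=u'-v$. Then
\[
u=v+y+z,\qquad y\cdot z=0,\qquad |\omega\cdot(v-u)|=|y|=|u-u'| .
\]
Writing $u-v=r\omega+z$ with $r\in\R$ and $z\perp\omega$, and using polar coordinates for $y=r\omega$, we obtain Carleman's representation
\begin{equation}\label{carleman}
\int\Phi\ud\sigma=2\int_{\R^3}\int_{y^\perp}\Phi\ud z\,\frac{\mathrm{d}y}{|y|}=2\iint\Phi\,\delta(y\cdot z)\ud y\ud z .
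\end{equation}
In the variables $(y,z)$ the measure $\mathrm{d}\sigma$ is therefore independent of $v$, and it is invariant under the exchange of $u'$ and $v'$.

For fixed $\omega$, the map $(u,v)\mapsto(u',v')$ is an orthogonal involution of $\R^6$ which preserves $|\omega\cdot(v-u)|$ and $u+v$. Together with the symmetry $u\leftrightarrow v$, this gives
\begin{equation}\label{cons}
\int Q[F]\,(1,v,|v|^2)\ud v=0
\end{equation}
whenever the integrals converge absolutely.

Finally, let $\overline F$ be the point of $\II$ nearest to $F$. Then
\begin{equation}\label{sign}
(F-\overline F)\,Q[\overline F]\le0 .
\end{equation}
Indeed, if $F(v)<0$, then $\overline F(v)=0$ and the integrand in \eqref{Q} for $\overline F$ is nonnegative. If $\theta=-1$ and $F(v)>1$, then $\overline F(v)=1$ and that integrand is nonpositive.

\subsection{Multilinear Estimates}

\begin{lemma}\label{lem:two}
Let $c>0$, and let $a,b$ be two different symbols among $u,u',v'$. Then
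\[
\sup_v\int\ue^{-c|u|^2}|f(a)g(b)|\ud\sigma\ls|f|_0|g|_0 .
\]
\end{lemma}

\begin{proof}
The integral $\int_{y^\perp}(1+|z|^{-1})\ue^{-c|v+y+z|^2}\ud z$ is bounded uniformly in $v$ and $y$, as one sees by splitting it at $|z|=1$. Hence \eqref{carleman} and the definition of $\mathrm{d}\sigma$ give, respectively,
\[
\int\Big(|y|+\frac{|y|}{|z|}\Big)\ue^{-c|u|^2}g(v')^2\ud\sigma\ls|g|_0^2,\qquad \int\frac{f(u)^2}{|y|}\ud\sigma=4\pi|f|_0^2 .
\]
The first bound also holds with $(v',y,z)$ replaced by $(u',z,y)$. For the pair $(u,v')$, apply the Cauchy--Schwarz inequality to $|y|^{-1/2}f(u)\cdot|y|^{1/2}g(v')$. The pair $(u,u')$ is symmetric to this one. For $(u',v')$, apply it to $(|z|/|y|)^{1/2}f(u')\cdot(|y|/|z|)^{1/2}g(v')$.
\end{proof}

\begin{definition}
A \emph{monomial} is an operator
\[
B(f_1,\dots,f_r)(v)=\int W(v,y,z)\,f_1(a_1)\cdots f_r(a_r)\ud\sigma,
\]
where the list of points $(a_1,\dots,a_r)$ is one of
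\[
(v,u),\quad(u',v'),\quad(u',v',u),\quad(u',v',v),\quad(v,u,u'),\quad(v,u,v'),
\]
and $|\p_v^\beta W|\le C_\beta\ue^{-c|u|^2}$ for some $c>0$ and all $\beta$.
\end{definition}

At fixed $(y,z)$ all four points move with $v$. So derivatives in $v$ obey the Leibniz rule: they fall on the $f_i$ or on $W$, and in either case the result is again a monomial.

\begin{lemma}\label{lem:mono}
Every monomial satisfies
\begin{equation}\label{mono}
|B(f_1,\dots,f_r)|_{-1/2}\ls|f_i|_{1/2}\prod_{l\ne i}|f_l|_0
\end{equation}
for some $i$. For the list $(v,u)$ one can take $i=1$, and for every other list at least two choices of $i$ are valid.

Moreover, one may lower the weight index of any argument by $s\ge0$ if the index on the left is lowered by $s$, and this may be repeated. In particular,
\begin{equation}\label{mono2}
|B|_{-1}\ls\prod_l|f_l|_0,\qquad |B|_{-2}\ls|f_i|_{-1}\prod_{l\ne i}|f_l|_0\quad\text{for every }i .
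\end{equation}
\end{lemma}

\begin{proof}
For the list $(v,u)$,
\[
|B(v)|\ls|f_1(v)|\int|v-u|\ue^{-c|u|^2}|f_2(u)|\ud u\ls\br v|f_1(v)|\,|f_2|_0 .
\]
For the three lists of length three that contain $v$, take the factor at $v$ out of the integral and use Lemma \ref{lem:two}. This gives $|B|_0\ls\prod_l|f_l|_0$, so every $i$ is valid.

For $(u',v',u)$, note that $|y|^2\le|u-v|\,|u-u'|\ls\br u^2\br v\br{u'}$. By the Cauchy--Schwarz inequality for $\mathrm{d}\omega\ud u$,
\[
|B(v)|^2\ls\br v\iint\ue^{-c|u|^2}f_3(u)^2\ud\omega\ud u\ \iint\br{u'}f_1(u')^2f_2(v')^2\ud\omega\ud u .
\]
Divide by $\br v$, integrate in $v$, and change variables from $(u,v)$ to $(u',v')$. This proves \eqref{mono} with $i=1$, and exchanging $u'$ and $v'$ gives $i=2$. The list $(u',v')$ is treated in the same way, with $f_3=1$.

So far we have used only $|W|\ls\ue^{-c|u|^2}$. Since $\br{a_l}\le\br u\br v$, the kernel $W\br{a_l}^s\br v^{-s}$ satisfies such a bound with a smaller $c$. This proves the rule for lowering indices.
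\end{proof}

\section{Global Stability of the Maxwellian}\label{sec:M}

\subsection{Perturbation Formulation}

From \eqref{mu} we compute
\[
m=\ue^{-|v|^2/2}\eta,\qquad\eta=\frac{\sqrt\varrho}{\varrho-\theta\ue^{-|v|^2}},\qquad G_0:=\frac\mu m=\frac{\ue^{-|v|^2/2}}{\sqrt\varrho}.
\]
The functions $\eta$ and $1/\eta$ are bounded together with all their derivatives. Set $G=F/m=G_0+f$ and $\NN(G)=m^{-1}Q[mG]$.

The operator $\NN$ is a sum of six monomials evaluated at $(G,\dots,G)$, one for each list, with kernels $\pm m(v)^{-1}\prod_im(a_i)$. To check the bound on these kernels, note that each list begins with $(v,u)$ or $(u',v')$. By conservation of energy, $m(a_1)m(a_2)/m(v)$ equals $\ue^{-|u|^2/2}$ times a product of values of $\eta^{\pm1}$. A third factor $m(a_3)$ is bounded with all its derivatives.

With $\psi=F/(1+\theta F)$, the integrand in \eqref{Q} is
\[
\big[\psi(u')\psi(v')-\psi(u)\psi(v)\big]\prod_{a=u,v,u',v'}\big(1+\theta F(a)\big).
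\]
At $F=\mu$ we have $\psi=G_0^2$, so the bracket vanishes and $\NN(G_0)=0$. Thus \eqref{qb} becomes
\begin{equation}\label{pert}
Df=\NN(G_0+f)=-Lf+\Gamma(f).
\end{equation}
Here $-Lf$ collects the monomials with exactly one argument $f$, and $\Gamma(f)$ those with at least two. All other arguments are $G_0$.

The first variation of $\log\psi$ at $\mu$ in the direction $mf$ is $\phi=f/m$, and $(1+\theta\mu)G_0=m$. Hence
\begin{equation}\label{L}
Lf=\frac1{m(v)}\int m(u)m(v)m(u')m(v')\,[\phi]\ud\sigma,\qquad[\phi]:=\phi(u)+\phi(v)-\phi(u')-\phi(v').
\end{equation}
By \eqref{cons}, where Lemma \ref{lem:mono} ensures absolute convergence, $\pk\NN=0$ on $L^2_{1/2}$. Therefore $\pk L=0$ and $\pk\Gamma=0$. Also $L\pk=0$ by \eqref{L}.

\subsection{Linear Estimates}

We quote the coercivity of the \emph{classical} linearized hard-sphere operator, which goes back to Grad; see \cite[Theorem 1.1]{Mou} with $\gamma=1$. It states that, for $\phi\in L^2(\br v\ue^{-|v|^2}\mathrm{d}v)$,
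\begin{equation}\label{gap}
\iint\ue^{-|u|^2-|v|^2}[\phi]^2\ud\sigma\ud v\gtrsim\min_{p\in\operatorname{span}\{1,v_i,|v|^2\}}\int\br v(\phi-p)^2\ue^{-|v|^2}\ud v .
\end{equation}

\begin{lemma}[Properties of $L$]\label{lem:L}
We have $(Lf,f)\gtrsim|(\ik-\pk)f|_{1/2}^2$. Each of the operators $\Lambda=\br v$, $L+1$, $L+\pk$ satisfies
\begin{equation}\label{damp}
(\Lambda f,f)\gtrsim|f|_{1/2}^2,\qquad|\Lambda f|_{-1/2}\ls|f|_{1/2},\qquad\big|[\p_\beta,\Lambda]f\big|_{-1/2}\ls\sum_{|\beta'|<|\beta|}|\p_{\beta'}f|_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Symmetrizing \eqref{L} gives $(Lf,f)=\frac14\iint m(u)m(v)m(u')m(v')[\phi]^2\ud\sigma\ud v$. The weight is comparable to $\ue^{-|u|^2-|v|^2}$, so \eqref{gap} yields
\[
(Lf,f)\gtrsim\min_p|f-mp|_{1/2}^2\gtrsim|(\ik-\pk)f|_{1/2}^2 .
\]
The last step holds because $\ik-\pk$ is bounded on $L^2_{1/2}$ and annihilates $mp$. The bounds \eqref{damp} now follow from Lemma \ref{lem:mono}, the Leibniz rule, and the fact that $\pk$ has finite rank and a Schwartz kernel.
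\end{proof}

Suppose that $w\in L^2(0,T;H^0_{1/2})$, $Dw\in L^2(0,T;H^0_{-1/2})$ and $w(0)\in H^0_0$. Then $w(t,x+tv,v)$ is absolutely continuous in $t$ for almost every $(x,v)$. The chain rule along these lines gives the energy identity
\begin{equation}\label{energy}
\nm{w(t)}_{0,0}^2=\nm{w(0)}_{0,0}^2+2\int_0^t\int_\Omega(Dw,w)\ud x\ud s .
\end{equation}

\begin{lemma}[Damped Transport]\label{lem:damp}
Let $\Lambda$ be $L+1$ or $L+\pk$, and let $n\ge0$, $f_0\in H^n_0$ and $g\in L^2(0,T;H^n_{-1/2})$. The problem $(D+\Lambda)f=g$, $f(0)=f_0$ has a unique solution in the Banach space
\[
\mathcal W=\big\{f\in C([0,T];H^n_0)\cap L^2(0,T;H^n_{1/2}):\ Df\in L^2(0,T;H^n_{-1/2})\big\},
\]
and, uniformly in $T$,
\[
\sup_{[0,T]}\nm f_{n,0}^2+\int_0^T\nm f_{n,1/2}^2\ud t\ls\nm{f_0}_{n,0}^2+\int_0^T\nm g_{n,-1/2}^2\ud t .
\]
\end{lemma}

\begin{proof}
If $f\in\mathcal W$ is a solution, then
\[
(D+\Lambda)\p^\gamma_\beta f=\p^\gamma_\beta g-[\p_\beta,v]\cdot\nx\p^\gamma f-[\p_\beta,\Lambda]\p^\gamma f .
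\]
The commutators are bounded in $H^0_{-1/2}$ by the $H^0_{1/2}$ norms of derivatives of $f$ that have order at most $n$ and fewer than $|\beta|$ velocity derivatives. The estimate follows from \eqref{energy} and \eqref{damp} by induction on $|\beta|$.

The operators $\Lambda_s=s\Lambda+(1-s)\br v$, $0\le s\le1$, satisfy \eqref{damp} uniformly. So the maps $f\mapsto(f(0),(D+\Lambda_s)f)$ are uniformly bounded above and below on $\mathcal W$. For $s=0$ the range is closed, and it contains all smooth compactly supported data by integration along characteristics. This map is therefore onto, and by the method of continuity so is the map for $s=1$.
\end{proof}

Let $\chi$ be the Fourier projection in $x$ onto $|k|<1$, and put $\Pi=\chi\pk$. On $\T^3$, the conservation laws say exactly that $\Pi f=0$. Let $X_n$ be the Banach space of $f\in C([0,\infty);H^n_0)$ with
\[
\nm f_{X_n}^2=\sup_{t\ge0}\nm f_{n,0}^2+\int_0^\infty\Big(\nm{(\ik-\Pi)f}_{n,1/2}^2+\nm{\nx\Pi f}_{0,0}^2\Big)\ud t<\infty,
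\]
where on $\T^3$ we also require $\Pi f=0$. Let $Y_n=L^2(0,\infty;H^n_{-1/2})$.

\begin{theorem}[Global Linear Estimate]\label{thm:lin}
Let $f_0\in H^n_0$, with $\Pi f_0=0$ if $\Omega=\T^3$, and let $g\in Y_n$ with $\pk g=0$. The problem $(D+L)f=g$, $f(0)=f_0$ has a unique solution in $X_n$, and
\[
\nm f_{X_n}\ls\nm{f_0}_{n,0}+\nm g_{Y_n}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:damp}, applied to $\ue^{-t}f$ with $\Lambda=L+1$, gives a unique solution on every interval $[0,T]$. Since $\pk L=0$ and $\pk g=0$,
\begin{equation}\label{Pi}
\p_t\Pi f=-\Pi(v\cdot\nx f).
\end{equation}
On $\T^3$ the right side vanishes, so $\Pi f=0$. It remains to estimate $f$ uniformly in $T$.

\smallskip
\emph{Step 1. Microscopic part.} Fix $k$, and put $h(t)=\hat f(t,k,\cdot)$ and $\Theta^2=|h(0)|_0^2+\int_0^T|\hat g|_{-1/2}^2\ud t$. Then $\p_th+i(k\cdot v)h+Lh=\hat g$. Pair this with $h$ and take real parts. Since $\pk\hat g=0$, Lemma \ref{lem:L} gives
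\begin{equation}\label{micro}
\sup_{[0,T]}|h|_0^2+\int_0^T|(\ik-\pk)h|_{1/2}^2\ud t\ls\Theta^2 .
\end{equation}

\emph{Step 2. Macroscopic part.} Let $k\ne0$. Put $\tilde h(\tau)=\int_0^T\ue^{-i\tau t}h\ud t$, and define $\tilde g$ from $\hat g$ in the same way. Then
\[
i(\tau+k\cdot v)\pk\tilde h=-\big(i(\tau+k\cdot v)+L\big)(\ik-\pk)\tilde h+\tilde g+h(0)-\ue^{-i\tau T}h(T).
\]
Let $r=(\tau^2+|k|^2)^{1/2}$. For every complex-valued $p$ in the range of $\pk$,
\[
|(\tau+k\cdot v)p|_{-1}\gtrsim r|p|_0 .
\]
Indeed, by homogeneity it suffices to consider the compact set $r=|p|_0=1$, on which the left side is continuous and positive. Taking the norm $|\cdot|_{-1}$ in the identity above, we obtain
\[
|\pk\tilde h|_0\ls|(\ik-\pk)\tilde h|_0+r^{-1}\Big(|(\ik-\pk)\tilde h|_{1/2}+|\tilde g|_{-1/2}+\Theta\Big).
\]
Multiply by $\rho=\min\{1,|k|\}$. We have $\rho\le r$ and $\int_\R\rho^2r^{-2}\ud\tau=\pi\rho^2/|k|\le\pi$. Plancherel's theorem in $\tau$ and \eqref{micro} therefore give $\rho^2\int_0^T|h|_0^2\ud t\ls\Theta^2$. Now multiply this and \eqref{micro} by $\br k^{2n}$ and integrate in $k$. With $Z(t)^2=\int\rho^2\br k^{2n}|\hat f|_0^2\ud k$, the result is
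\begin{equation}\label{macro}
\sup_{[0,T]}\nm f_{0,0}^2+\int_0^TZ^2\ud t\ls\nm{f_0}_{n,0}^2+\nm g_{Y_n}^2 .
\end{equation}

\emph{Step 3. Derivatives and weights.} By \eqref{Pi}, the function $w=(\ik-\Pi)f$ solves
\[
(D+L+\pk)w=g+(1-\chi)\pk f+\Pi(v\cdot\nx f)-v\cdot\nx\Pi f .
\]
The last three terms, and also $\nx\Pi f$, have $H^n_0$ norm $\ls Z$. Moreover $\nm{\Pi f}_{n,0}\ls\nm f_{0,0}$. Lemma \ref{lem:damp} with $\Lambda=L+\pk$, together with \eqref{macro}, completes the proof.
\end{proof}

\subsection{Nonlinear Estimates}

The indices $j_i$ in the next lemma are all zero until Section \ref{sec:time}.

\begin{lemma}\label{lem:prod}
Suppose that at least two arguments of a monomial $B$ are functions $f_i\in X_{N-j_i}$, and that any remaining argument is $G_0$. If $j_i\ge0$ and $j=\sum_ij_i\le N$, then
\[
\nm B_{Y_{N-j}}\ls\prod_i\nm{f_i}_{X_{N-j_i}} .
\]
\end{lemma}

\begin{proof}
Let $f\in X_n$, and let $\p$ be a derivative in $(x,v)$ of order $d\le n$. Since $|k|^{-2}$ is integrable on the unit ball of $\R^3$, the Cauchy--Schwarz inequality in $k$ gives $\sup_x|\p\Pi f|_{1/2}\ls\nm{\nx\Pi f}_{0,0}$. On $\T^3$ this is trivial. Using also $H^2_x\subset L^\infty_x$, we find, with norms $\ls\nm f_{X_n}$,
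\begin{align*}
|\p f|_0&\in L^\infty_tL^2_x,&|\p f|_{1/2}&\in L^2_tL^\infty_x+L^2_tL^2_x&&\text{if }d\le n,\\
|\p f|_0&\in L^\infty_tL^\infty_x,&|\p f|_{1/2}&\in L^2_tL^\infty_x&&\text{if }d\le n-2 .
\end{align*}
Differentiate $B$ at most $N-j$ times, and consider a term in which $d_i$ derivatives fall on $f_i$. Then $\sum_i(j_i+d_i)\le N$. Hence $j_i+d_i\le\lfloor N/2\rfloor\le N-2$ for all $i$ with at most one exception, and the second line applies to every non-exceptional factor.

Now use \eqref{mono}. We may assume that the weight falls on one of the $f_i$, because $G_0$ is a Schwartz function. The $L^2_tL^\infty_x$ part of the weighted factor multiplies a product lying in $L^\infty_tL^2_x$. An $L^2_tL^2_x$ part occurs only for the exceptional factor, and it multiplies a product lying in $L^\infty_tL^\infty_x$.
\end{proof}

The monomial of $\NN(G)$ with list $(v,u)$ is $-\nu_GG$, where $\nu_G(v)=2\pi\int|v-u|(mG)(u)\ud u$. We have $\nu_{G_0}\simeq\br v$ and $|\nu_G-\nu_{G_0}|\ls\br v|G-G_0|_0$. Fix $\delta>0$ so that $\nu_G\simeq\br v$ whenever $|G-G_0|_0\le\delta$. For such $G$ and any $A\ge0$, Young's inequality shows that
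\begin{equation}\label{young}
|e|_{-1/2}\ls A|w|_0\quad\Longrightarrow\quad(e-\nu_Gw,w)\le CA^2|w|_0^2 .
\end{equation}

\begin{lemma}\label{lem:lip}
Let $G,H\in L^2_{1/2}$ and $A=(1+|G|_0+|H|_0)(|G|_{1/2}+|H|_{1/2})$, and let $\NN'$ denote the derivative of $\NN$. Then
\begin{align}
|\NN(G)-\NN(H)+\nu_G(G-H)|_{-1/2}&\ls A|G-H|_0,\label{lip}\\
|\NN'(G)w+\nu_Gw|_{-3/2}&\ls A|w|_{-1}.\label{lip2}
\end{align}
\end{lemma}

\begin{proof}
By telescoping, $\NN(G)-\NN(H)$ is a sum of monomials with one argument $G-H$ and the others in $\{G,H\}$. The list $(v,u)$ contributes $-\nu_G(G-H)-\nu_{G-H}H$. In every term except $-\nu_G(G-H)$, Lemma \ref{lem:mono} lets us put the weight on $G$ or $H$. This proves \eqref{lip}. The proof of \eqref{lip2} is the same, with the index of $w$ lowered by one.
\end{proof}

\subsection{Global Well-Posedness and Positivity}

\begin{theorem}\label{thm:gwp}
Let $\nm{f_0}_{N,0}$ be small enough, with $\Pi f_0=0$ if $\Omega=\T^3$. Then \eqref{pert} has a unique solution with $f(0)=f_0$, and $\nm f_{X_N}\ls\nm{f_0}_{N,0}$. If $F_0$ takes values in $\II$, then so does $F$.
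\end{theorem}

\begin{proof}
\emph{Step 1. Existence.} By Lemma \ref{lem:prod}, on the unit ball of $X_N$,
\[
\nm{\Gamma(f)-\Gamma(h)}_{Y_N}\ls\big(\nm f_{X_N}+\nm h_{X_N}\big)\nm{f-h}_{X_N}.
\]
Also $\Gamma(0)=0$ and $\pk\Gamma=0$. Send $h$ to the solution of $(D+L)f=\Gamma(h)$, $f(0)=f_0$. By Theorem \ref{thm:lin}, this is a contraction of a ball of radius $C\nm{f_0}_{N,0}$ in $X_N$. Let $f$ be its fixed point and $G=G_0+f$. For small data, $\sup_{t,x}|f|_0\le\delta$, so \eqref{young} is available.

\smallskip
\emph{Step 2. Uniqueness.} Let $h$ be any solution with the same data, not necessarily small. Put $H=G_0+h$ and $w=G-H$. By $H^2_x\subset L^\infty_x$, the quantity $A$ of Lemma \ref{lem:lip} satisfies $\sup_xA^2\in L^1_{\rm loc}([0,\infty))$. From \eqref{energy}, \eqref{lip} and \eqref{young} we get
\begin{equation}\label{gron}
\nm{w(t)}_{0,0}^2\le2\int_0^t\int_\Omega\big(\NN(G)-\NN(H),w\big)\ud x\ud s\le C\int_0^t\big(\sup_xA^2\big)\nm w_{0,0}^2\ud s .
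\end{equation}
Gronwall's inequality gives $w=0$.

\smallskip
\emph{Step 3. Positivity.} This time put $H=\overline F/m$ and $w=G-H$, so that $w(0)=0$. Since $\mu$ takes values in $\II$, both $|H-G_0|$ and $|w|$ are at most $|f|$ pointwise. So again $\sup_xA^2\in L^1_{\rm loc}$. The function $F\mapsto\operatorname{dist}(F,\II)^2$ is $C^1$, with derivative $2(F-\overline F)$. The chain rule along characteristics therefore gives
\[
\nm{w(t)}_{0,0}^2=2\int_0^t\int_\Omega(\NN(G),w)\ud x\ud s .
\]
By \eqref{sign}, $(\NN(H),w)\le0$. Hence \eqref{gron} holds again, and $F=\overline F$.
\end{proof}

\subsection{Time Decay for $\Omega=\T^3$}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Since $\Pi f=0$, we have $\ee[f(t)]\le\nm f_{X_N}^2$, and only the decay remains to be shown. Apply Theorem \ref{thm:lin} and Lemma \ref{lem:prod} to $f(s+\cdot)$, and absorb the nonlinear term using the smallness of $f$. For every $s\ge0$ this gives
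\[
\sup_{t\ge s}\nm{f(t)}_{N,0}^2+\int_s^\infty\nm{f(t)}_{N,0}^2\ud t\le C_1\nm{f(s)}_{N,0}^2 .
\]
Using this bound twice,
\[
T\nm{f(s+T)}_{N,0}^2\le C_1\int_s^{s+T}\nm{f(t)}_{N,0}^2\ud t\le C_1^2\nm{f(s)}_{N,0}^2 .
\]
So the norm is at least halved over each interval of length $T=4C_1^2$, and the decay is exponential.
\end{proof}

\subsection{Time Derivatives for $\Omega=\R^3$}\label{sec:time}

Formally, the derivatives $f^{(j)}=\p_t^jf$ satisfy
\begin{equation}\label{sys}
Df^{(j)}=\NN_j\big(f^{(0)},\dots,f^{(j)}\big):=\frac{\mathrm{d}^j}{\mathrm{d}s^j}\bigg|_{s=0}\NN\Big(G_0+\sum_{i\le j}\frac{s^i}{i!}f^{(i)}\Big),\qquad0\le j\le J .
\end{equation}
Accordingly, the initial time derivatives in $\ee[f_0]$ are defined by
\begin{equation}\label{data}
f_0^{(0)}=f_0,\qquad f_0^{(j+1)}=-v\cdot\nx f_0^{(j)}+\NN_j\big(f_0^{(0)},\dots,f_0^{(j)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:R}]
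We first regard the $f^{(j)}$ as independent unknowns, with data $f_0^{(j)}$. We have $\NN_j=-Lf^{(j)}+\Gamma_j$, where $\pk\Gamma_j=0$ and $\Gamma_j$ is a sum of monomials of the kind in Lemma \ref{lem:prod}. The contraction argument of Theorem \ref{thm:gwp}, carried out in $\prod_{j\le J}X_{N-j}$, solves \eqref{sys} with
\begin{equation}\label{sysbound}
\sum_{j\le J}\nm{f^{(j)}}_{X_{N-j}}^2\ls\ee[f_0].
\end{equation}
By uniqueness, $f^{(0)}$ is the solution $f$ of Theorem \ref{thm:gwp}. Put $G=G_0+f$.

We claim that $\p_tf^{(j)}=f^{(j+1)}$ for $j<J$. Suppose this is known for all smaller indices. By \eqref{sys}, \eqref{mono2}, and Lemma \ref{lem:prod} with the count of derivatives in its proof, $\p_tf^{(j)}$ belongs to $C([0,\infty);H^0_{-1})\cap L^2_{\rm loc}([0,\infty);H^0_{-1/2})$. By \eqref{data}, its initial value is $f_0^{(j+1)}$.

The right side of \eqref{sys} can be differentiated in $H^0_{-2}$ by the product rule. Indeed, for $i<j$ the function $f^{(i)}$ is $C^1$ in time with values in $H^{N-i-1}_0$, and $j+1\le N$, so the same count of derivatives applies. The function $f^{(j)}$ is multiplied only by $G_0$ and $f$, which are continuous in time with values in $L^\infty_xL^2_v$, so the second bound in \eqref{mono2} applies to it. We obtain
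\[
D\p_tf^{(j)}=\NN_{j+1}\big(f^{(0)},\dots,f^{(j)},\p_tf^{(j)}\big).
\]
Now $\NN_{j+1}$ is affine in its last argument, with linear part $\NN'(G)$. Subtracting the equation for $f^{(j+1)}$, we see that $w=\br v^{-1}(\p_tf^{(j)}-f^{(j+1)})$ satisfies
\[
Dw=\br v^{-1}\NN'(G)\big(\br vw\big)=e-\nu_Gw,\qquad w(0)=0 .
\]
Here $|e|_{-1/2}\ls A|w|_0$ by \eqref{lip2} with $H=G$, and $w\in C([0,\infty);H^0_0)\cap L^2_{\rm loc}([0,\infty);H^0_{1/2})$. So \eqref{energy}, \eqref{young} and Gronwall's inequality give $w=0$. This proves the claim.

It remains to bound $\ee[f(t)]$ by the left side of \eqref{sysbound}. Since $\ik-\pk=(\ik-\pk)(\ik-\Pi)$, only the terms $\p^\gamma_\beta\Pi f^{(j)}$ with $(j,\gamma)\ne0$ in the dissipation need comment. If $\gamma\ne0$, they are bounded by $\nm{\nx\Pi f^{(j)}}_{0,0}$. If $j\ge1$, then $\Pi f^{(j)}=-\Pi(v\cdot\nx f^{(j-1)})$ by \eqref{Pi}, so they are bounded by $\nm{(\ik-\Pi)f^{(j-1)}}_{0,0}+\nm{\nx\Pi f^{(j-1)}}_{0,0}$.
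\end{proof}

\section{Global Stability of the Vacuum}\label{sec:V}

\subsection{Mild Formulation}

Let $\Psi=\ue^{-\alpha(|x-tv|^2+|v|^2)}$, so that $\nnm F=\sup|F|/\Psi$. Define $\mathcal K[F]$ by $\mathcal K[F]^\#(t)=\int_0^tQ[F]^\#\ud s$. For $F\in S_R$, both $Q[F]$ and $\mathcal K[F]$ are continuous, by dominated convergence.

\begin{lemma}\label{lem:vac}
For $F,H\in S_{R_0}$ we have $\nnm{\mathcal K[F]-\mathcal K[H]}\le\frac12\nnm{F-H}$.
\end{lemma}

\begin{proof}
At fixed $(t,x)$, the function $\log\Psi$ is a linear combination of $1$, $v_i$ and $|v|^2$. Hence $\Psi(u')\Psi(v')=\Psi(u)\Psi(v)$. Telescope the two quadratic and four cubic terms of $Q$, and use $\Psi\le1$ and $R_0\le1$. This gives
\[
|Q[F]-Q[H]|\le16R_0\nnm{F-H}\,\Psi(v)\cdot2\pi\int|v-u|\Psi(u)\ud u .
\]
Along the line $(s,x+sv)$ the factor $\Psi(v)$ equals $\ue^{-\alpha(|x|^2+|v|^2)}$, while
\[
\int_0^\infty\!\!\int|v-u|\,\ue^{-\alpha|x+s(v-u)|^2}\ue^{-\alpha|u|^2}\ud u\ud s\le\Big(\frac\pi\alpha\Big)^{1/2}\Big(\frac\pi\alpha\Big)^{3/2}.
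\]
The Lipschitz constant is therefore at most $32\pi^3R_0/\alpha^2\le\frac12$.
\end{proof}

\subsection{Global Well-Posedness and Positivity}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Since $\mathcal K[0]=0$, Lemma \ref{lem:vac} shows that $F\mapsto F_0(x-tv,v)+\mathcal K[F]$ is a contraction of $S_{R_0}$. This gives existence and uniqueness.

Suppose now that $F_0$ takes values in $\II$. The truncation $F\mapsto\overline F$ is $1$-Lipschitz and fixes $0$. So $F\mapsto F_0(x-tv,v)+\mathcal K[\overline F]$ is also a contraction of $S_{R_0}$. By \eqref{sign}, its fixed point satisfies
\[
\p_t\operatorname{dist}(F^\#,\II)^2=2\big((F-\overline F)Q[\overline F]\big)^\#\le0 .
\]
Hence $F=\overline F$. This fixed point is therefore the mild solution of \eqref{qb}, and it takes values in $\II$.
\end{proof}

\end{document}
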